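\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.1cm,top=2.3cm,right=2.1cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hop}{\mathcal H_\beta}
\newcommand{\Hdual}{\check{\mathcal H}_\beta}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\RCD}{\mathrm{RCD}(K,\infty)}

\title[Capacities in infinite dimensions]{Wolff's inequality and the classification of capacities in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

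\begin{abstract}
We classify Bessel and Triebel--Lizorkin capacities in spaces of infinite dimension.
First we prove the inequalities of Muckenhoupt--Wheeden and Wolff for every symmetric Markov semigroup, with constants that depend only on the exponents.
In $\RCD$ spaces and abstract Wiener spaces we then show that capacities of any order are comparable to a capacity defined by first order gradients, and to a capacity on the space of paths.
This determines all inclusions between the null sets of Malliavin's capacities and gives the capacitary strong type inequality for all orders.
As an application, the Gaussian $(\beta,p)$-capacity is comparable to the hitting probability of a random set if and only if $p\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

A capacity describes the sets on which functions of a given smoothness may fail to be well defined. Different function spaces often have the same exceptional sets, and the \emph{classification problem} asks precisely when this happens. In $\R^d$ the answer has two parts. The capacity of the Triebel--Lizorkin space $F^\beta_{p,q}$ is comparable to the Bessel $(\beta,p)$-capacity, whatever $q$ is \cite{Adams}, \cite[Section~4.4]{AH}. The Bessel capacities, in turn, are ordered first by the product $\beta p$ and then by $p$ \cite{AM}, \cite[Section~5.5]{AH}. The first part rests on the inequalities of Muckenhoupt--Wheeden \cite{MW} and Wolff \cite{HW}. Lehrb\"ack, Mohanta and V\"ah\"akangas \cite{LMV} extended it to metric spaces with a doubling and reverse doubling measure.

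These arguments use cubes or coverings by balls, and their constants depend on the dimension or on the doubling constant. They give no information in infinite dimensions, although capacities of all orders are a basic tool there \cite{Bog,FK,Mal}. Our aim is to solve the classification problem without any form of finite dimensionality. We replace averages over balls by a symmetric Markov semigroup $P_t=e^{tL}$ on a measure space $(X,\mu)$, and for $\beta>0$, $1<p<\infty$ and $1\le q\le\infty$ we compare
\begin{itemize}
\item the Bessel capacity $B_{\beta,p}$, defined by the potential $G_\beta=(I-L)^{-\beta/2}$,
\item the Triebel--Lizorkin capacity $\Cp^\beta_{p,q}$,
\item a variational capacity $\cp_{\beta,p}$, which involves only first order gradients,
\item a capacity $\Pi_{\beta,p}$, defined on the paths of the associated diffusion.
\end{itemize}
The second of these is the semigroup counterpart of the capacity in \cite{LMV}. It is built from the potential $\Hop$ and its adjoint,
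\begin{equation}\label{e.H}
\Hop f=\sum_{n=0}^\infty t_n^{\beta/2}P_{t_n}f_n\,,\qquad
\Hdual g=\bigl(t_n^{\beta/2}P_{t_n}g\bigr)_{n=0}^\infty\,,\qquad t_n=2^{-n}\,.
\end{equation}
On a Wiener space, $B_{\beta,p}$ is Malliavin's capacity. Our main result is the following.

\begin{theorem}\label{t.main}
Let $X$ be an $\RCD$ space with its heat semigroup, or an abstract Wiener space with its Ornstein--Uhlenbeck semigroup. Let $\beta,\gamma>0$, $1<p,s<\infty$ and $1\le q,\tau\le\infty$. Then the four capacities above are comparable. If
\begin{equation}\label{e.order}
\gamma s<\beta p\,,\qquad\text{or}\qquad \gamma s=\beta p\ \text{ and }\ s\ge p\,,
\end{equation}
then
\[
\Cp^\gamma_{s,\tau}(E)\le C\Cp^\beta_{p,q}(E)\qquad\text{for every }E\subset X\,.
\]
All constants depend only on $\beta$, $\gamma$, $p$, $s$ and, in the first case, $K$.

Conversely, if $X$ is an infinite dimensional Wiener space and \eqref{e.order} fails, then there is a closed set $E\subset X$ with $\Cp^\beta_{p,q}(E)=0<\Cp^\gamma_{s,\tau}(E)$.
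\end{theorem}

A subset of a Wiener space is called \emph{slim} if it is null for all the capacities $B_{\beta,p}$. By Theorem~\ref{t.main} it is enough to test one sequence of exponents with $\beta_jp_j\to\infty$. For instance, one may use only first order capacities, or only the linear capacities with $p=2$.

The starting point is an inequality that needs no geometric assumption. The case $q=p$ is Wolff's inequality, and the case $q=\infty$ is the Muckenhoupt--Wheeden theorem.

\begin{theorem}\label{t.MW}
Let $(P_t)$ be any symmetric Markov semigroup, and let $\beta>0$, $1<p<\infty$ and $1\le q\le\infty$. There is $C=C(\beta,p)$ such that
\[
C^{-1}\lVert G_\beta g\rVert_{L^p(X)}\le \bigl\lVert \Hdual g\bigr\rVert_{L^p(X;l^q)}\le C\lVert G_\beta g\rVert_{L^p(X)}
\]
for every measurable function $g\ge0$.
\end{theorem}

This covers all Riemannian manifolds, weighted graphs and symmetric L\'evy processes. In $\R^d$ it gives the Muckenhoupt--Wheeden theorem with a dimension free constant, see Corollary~\ref{c.euclid}. We prove Theorem~\ref{t.MW} in Section~\ref{s.MW}, and in Section~\ref{s.dual} we deduce that $\Cp^\beta_{p,q}$ and $B_{\beta,p}$ are comparable in the same generality.

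The other two capacities are introduced in Section~\ref{s.path}. We observe the diffusion at the times $t_0>t_1>\cdots$, and the resulting filtration takes over the role of dyadic cubes. Increments along a path are of first order, so a device is needed when $\beta\ge1$: we take a high root of $P_tf$ before estimating its increments. This is the only step where curvature is used, and Example~\ref{ex.three} shows that Theorem~\ref{t.main} does not hold for all semigroups. In Section~\ref{s.compare} we compare capacities with different exponents, and we obtain the strong type inequality and bi-Lipschitz invariance for all orders. The proof of Theorem~\ref{t.main} is completed in Section~\ref{s.wiener}.

Section~\ref{s.hit} contains our main application. For $p=2$, the Gaussian capacities are known to describe the sets that are hit by multiparameter Ornstein--Uhlenbeck processes \cite{Bauer,Song}. We determine all exponents for which an interpretation by hitting probabilities exists.

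\begin{theorem}\label{t.hit}
Let $X$ be an infinite dimensional abstract Wiener space, $\beta>0$ and $1<p<\infty$. There are a random compact set $\Lambda\subset X$ and a constant $C$ such that
\begin{equation}\label{e.hit}
C^{-1}B_{\beta,p}(E)\le \mathbf P(\Lambda\cap E\ne\emptyset)\le CB_{\beta,p}(E)\qquad\text{for all Borel sets }E\subset X
\end{equation}
if and only if $p\ge2$.
\end{theorem}

We have not found these three theorems in the literature, but they have several predecessors. For dyadic models, Wolff's inequality is known in great generality \cite{COV}, and in Ahlfors regular spaces capacities were transferred to trees in \cite{ARSW}. Running a symmetric semigroup backwards to produce a martingale is an idea of Rota and Stein \cite{Stein}; it also underlies the proof of Lemma~\ref{l.wolff}. On Wiener space, the product $\beta p$ appears in results on particular sets \cite{Tak} and on Gaussian Hausdorff measures \cite{FP}. The closest work to Section~\ref{s.path} that we know is the smooth truncation theorem of Hinz and Kang \cite{HK} for potentials of integer order; for such orders it may give another route to parts of Section~\ref{s.compare}. In finite dimensions, capacities have been connected to branching processes in \cite{Dynkin,Lyons,Peres}. The exact formula in Theorem~\ref{t.exact} is modelled on the recursions on trees in \cite{Marchal,PP}.

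\section{Preliminaries}\label{s.prelim}

Throughout, $X$ is a Polish space with a $\sigma$-finite Borel measure $\mu$, and inequalities between functions hold almost everywhere. We write $\lVert\cdot\rVert_p$ for the norm of $L^p(X)$, $p'$ for the conjugate exponent, and $A\simeq B$ if $C^{-1}A\le B\le CA$. For a sequence $f=(f_n)_{n\ge0}$ of functions, $\lVert f\rVert_{L^p(X;l^q)}$ is the $L^p$-norm of $x\mapsto\lVert (f_n(x))_n\rVert_{l^q}$. We always assume that $\beta>0$ and $1<p<\infty$.

A \emph{symmetric Markov semigroup} is a strongly continuous semigroup $P_t=e^{tL}$ of self-adjoint contractions on $L^2(X)$ such that $0\le P_tf\le1$ whenever $0\le f\le1$. Each $P_t$ is then a contraction on all the spaces $L^r(X)$, $1\le r\le\infty$, and it acts on nonnegative measurable functions by monotone approximation. Being positive, it satisfies H\"older's inequality
\begin{equation}\label{e.holder}
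P_t(f^{1-\theta}g^\theta)\le (P_tf)^{1-\theta}(P_tg)^\theta\,,\qquad f,g\ge0\,,\quad 0<\theta<1\,.
\end{equation}
Since $P_t1\le1$, this contains Jensen's inequality: $P_t(g^r)\le(P_tg)^r$ if $0<r\le1$, and $(P_tg)^r\le P_t(g^r)$ if $r\ge1$. The Bessel potential is
\[
G_\beta f=\frac1{\Gamma(\beta/2)}\int_0^\infty t^{\beta/2-1}e^{-t}P_tf\,dt\,.
\]
Nothing more is assumed in Sections~\ref{s.MW} and~\ref{s.dual}. Later we use the following condition; see \cite{BGL,CF,FOT} for the terminology.

\begin{definition}\label{d.grad}
The semigroup satisfies the \emph{gradient condition} with constant $\kappa$ if $P_t1=1$, if its Dirichlet form $(\mathcal E,\mathcal D)$ is quasi-regular and strongly local and has a carr\'e du champ $\lvert\nabla u\rvert^2$, normalized by $\mathcal E(u,u)=\int_X\lvert\nabla u\rvert^2\,d\mu$, and if
\begin{equation}\label{e.grad}
\lvert\nabla P_tu\rvert\le\kappa P_t\lvert\nabla u\rvert\qquad\text{for all }u\in\mathcal D\text{ and }0<t\le1\,.
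\end{equation}
\end{definition}

In an $\RCD$ space the heat semigroup satisfies this condition with $\kappa=\max\{1,e^{-K}\}$, and $\lvert\nabla u\rvert$ is the minimal weak upper gradient; see \cite{AGS} and \cite[Sections~3 and~4]{Sav}. An \emph{abstract Wiener space} is a separable Banach space $X$ with a centered Gaussian measure $\mu$ of full support. Its Ornstein--Uhlenbeck semigroup
\begin{equation}\label{e.mehler}
P_tf(x)=\int_Xf\bigl(e^{-t}x+\sqrt{1-e^{-2t}}\,y\bigr)\,d\mu(y)
\end{equation}
satisfies the condition with $\kappa=1$, since $\nabla P_tu=e^{-t}P_t\nabla u$ for the Malliavin gradient \cite{Bog}.

Under the gradient condition, $(P_t)$ is the transition semigroup of a diffusion $(Z_t,\PP_x)$. This process is stationary and reversible under the $\sigma$-finite measure $\PP=\int_X\PP_x\,d\mu(x)$, and we write $\EE$ for the integral with respect to $\PP$. For $k\ge2$ and a measurable $w\colon X\to[0,\infty)$ we set
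\[
\mathcal E_k(w)=\sup_{\delta>0}\int_X\lvert\nabla(w-\delta)_+\rvert^k\,d\mu\,,
\]
with $\mathcal E_k(w)=\infty$ unless $(w-\delta)_+\in\mathcal D$ for all $\delta>0$. Then
\begin{equation}\label{e.LZ}
\EE\lvert w(Z_t)-w(Z_0)\rvert^k\le C(k)\,t^{k/2}\mathcal E_k(w)\,.
\end{equation}
Indeed, let $v\in\mathcal D$. The Lyons--Zheng decomposition says that $v(Z_t)-v(Z_0)=\frac12(M_t-\widetilde M_t)$, where $M$ is a continuous martingale with $M_0=0$ and $\langle M\rangle_t=2\int_0^t\lvert\nabla v\rvert^2(Z_\sigma)\,d\sigma$, and $\widetilde M_t$ is $M_t$ composed with the time reversal of $[0,t]$. See \cite{LZ} or \cite[Theorem~5.7.1]{FOT}, and \cite[Chapter~1]{CF} for the passage to quasi-regular forms. The Burkholder--Davis--Gundy inequality, Jensen's inequality and stationarity give
$\EE\lvert v(Z_t)-v(Z_0)\rvert^k\le C(k)t^{k/2}\int_X\lvert\nabla v\rvert^k\,d\mu$. We obtain \eqref{e.LZ} by taking $v=(w-\delta)_+$ and letting $\delta\to0$.

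\section{Muckenhoupt--Wheeden theorem for semigroups}\label{s.MW}

In this section we prove Theorem~\ref{t.MW}. The usual good $\lambda$-argument needs a Whitney decomposition, which is not available here. Instead we prove Wolff's inequality first, from symmetry and Jensen's inequality alone.

Fix $0\le g\in L^p(X)$ and write
\[
\eps=2^{-\beta/2}\,,\qquad T_n=P_{t_n}\,,\qquad y_n=\eps^nT_ng\,,\qquad S_q=\lVert(y_n)_{n\ge0}\rVert_{L^p(X;l^q)}\,.
\]
Thus $\Hdual g=(y_n)_{n\ge 0}$, and every $S_q$ is finite since $\lVert y_n\rVert_p\le\eps^n\lVert g\rVert_p$. From $T_{n+1}^2=T_n$ we get
\begin{equation}\label{e.mart}
T_{n+1}y_{n+1}=\eps y_n\,.
\end{equation}

\begin{lemma}\label{l.wolff}
We have $S_1\le C(\beta,p)S_p$.
\end{lemma}

\begin{proof}
Assume first that $p\le2$, and let $z_n=\sum_{j\ge n}y_j$. Then
$z_0^p=\sum_n(z_n^p-z_{n+1}^p)\le p\sum_ny_nz_n^{p-1}$.
By \eqref{e.mart}, symmetry, and the inequalities of Jensen and H\"older,
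\[
\eps\int_Xy_nz_n^{p-1}\,d\mu=\int_Xy_{n+1}T_{n+1}(z_n^{p-1})\,d\mu\le\lVert y_{n+1}\rVert_p\lVert T_{n+1}z_n\rVert_p^{p-1}\,.
\]
Here $T_{n+1}z_n=\sum_{j\ge n}\eps^{j-n-1}T_jy_{n+1}$ has norm at most $C(\beta)\lVert y_{n+1}\rVert_p$. Summation over $n$ gives the claim.

Assume then that $p>2$. Define $w_0=y_0$ and $w_{n+1}=T_{n+1}w_n+y_{n+1}$. By \eqref{e.mart} we have $T_{n+1}w_{n+1}=T_nw_n+\eps y_n$, and hence
\begin{equation}\label{e.w1}
\eps\Bigl\lVert\sum_{n<M}y_n\Bigr\rVert_p\le\lVert T_Mw_M\rVert_p\le\lVert w_M\rVert_p
\end{equation}
for every $M\ge1$. Let $J_n=\int_Xw_n^{p-1}y_n\,d\mu$. Convexity gives $w_{n+1}^p\le(T_{n+1}w_n)^p+pw_{n+1}^{p-1}y_{n+1}$, so that
\begin{equation}\label{e.w2}
\lVert w_M\rVert_p^p\le p\sum_{n=0}^MJ_n\,.
\end{equation}
Choose $0<\theta<1$ with $\theta^{2-p}\eps<1$. By convexity and Jensen's inequality,
\[
w_{n+1}^{p-1}\le\theta^{2-p}\,T_{n+1}(w_n^{p-1})+(1-\theta)^{2-p}y_{n+1}^{p-1}\,.
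\]
We multiply by $y_{n+1}$, integrate, and use symmetry and \eqref{e.mart} to obtain
\[
J_{n+1}\le\theta^{2-p}\eps J_n+(1-\theta)^{2-p}\lVert y_{n+1}\rVert_p^p\,.
\]
Since $J_0=\lVert y_0\rVert_p^p$, it follows that $\sum_nJ_n\le C(\beta,p)S_p^p$. Together with \eqref{e.w1} and \eqref{e.w2} this proves the lemma.
\end{proof}

Next we pass from the discrete sum to the Bessel potential.

\begin{lemma}\label{l.bessel}
We have $\lVert G_\beta g\rVert_p\simeq S_p$, with constants depending only on $\beta$ and $p$.
\end{lemma}

\begin{proof}
The intervals $[t_n,2t_n]$, $n\ge0$, cover $(0,2]$. Therefore
\[
G_\beta g\le C\int_1^2\sum_{n=0}^\infty t_n^{\beta/2}P_{\sigma t_n}g\,d\sigma+C\int_2^\infty t^{\beta/2-1}e^{-t}P_tg\,dt\,.
\]
The last term has norm at most $C\lVert y_0\rVert_p$. For each $1\le\sigma\le2$ we apply Lemma~\ref{l.wolff} to the semigroup $(P_{\sigma t})_{t\ge 0}$. Since $\lVert P_{\sigma t_n}g\rVert_p\le\lVert T_ng\rVert_p$, Minkowski's inequality gives $\lVert G_\beta g\rVert_p\le CS_p$.

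For the converse, let $0<\delta<1$ and let $A_n$ be the mean value of $P_t$ over $t_n\le t\le(1+\delta)t_n$. These intervals are disjoint, so $G_\beta g\ge c(\beta)\delta\sum_n\eps^nA_ng$. All terms are nonnegative, and hence
\begin{equation}\label{e.An}
\sum_{n=0}^\infty\lVert\eps^nA_ng\rVert_p^p\le C\delta^{-p}\lVert G_\beta g\rVert_p^p\,.
\end{equation}
If $t=(1+h)t_n$ with $0\le h\le\delta$, then $T_n-P_t=(T_{n+1}-P_{(1+2h)t_{n+1}})T_{n+1}$. By the spectral theorem, the operator in parentheses has norm at most $\sup_{\lambda\ge0}2h\lambda e^{-\lambda}\le\delta$ on $L^2(X)$. Its norm on $L^1(X)$ and $L^\infty(X)$ is at most $2$. By the Riesz--Thorin theorem, its norm on $L^p(X)$ is at most $2\delta^\theta$, where $\theta=2/\max\{p,p'\}$. Thus
\[
\lVert y_n\rVert_p\le\lVert\eps^nA_ng\rVert_p+2\delta^\theta\eps^{-1}\lVert y_{n+1}\rVert_p\,.
\]
We fix $\delta$ so that $2\delta^\theta\eps^{-1}\le\frac12$, take $l^p$-norms and absorb the last term. The claim follows from \eqref{e.An}.
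\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.MW}]
By monotone convergence we may assume that $g\in L^p(X)$. H\"older's inequality and Lemma~\ref{l.wolff} give
\[
S_p^p\le\int_X\Bigl(\sup_ny_n\Bigr)^{p-1}\sum_ny_n\,d\mu\le S_\infty^{p-1}S_1\le CS_\infty^{p-1}S_p\,.
\]
Hence $S_\infty\le S_q\le S_1\le CS_p\le CS_\infty$, and it remains to apply Lemma~\ref{l.bessel}.
\end{proof}

\begin{corollary}\label{c.euclid}
Let $d>\beta$, let $g\ge0$ be measurable in $\R^d$, and let
$M_\beta g(x)=\sup_{r>0}r^\beta\lvert B(x,r)\rvert^{-1}\int_{B(x,r)}g\,dy$. Then
\[
\lVert(-\Delta)^{-\beta/2}g\rVert_{L^p(\R^d)}\le C(\beta,p)\,d^{-\beta/2}\lVert M_\beta g\rVert_{L^p(\R^d)}\,.
\]
\end{corollary}

\begin{proof}
We apply Theorem~\ref{t.MW} to $P_t=e^{Rt\Delta}$, multiply by $R^{\beta/2}$ and let $R\to\infty$. This bounds the left-hand side by $C\lVert\sup_{t>0}t^{\beta/2}e^{t\Delta}g\rVert_p$. Let $\chi$ be the length of a standard Gaussian vector in $\R^{d+2}$. The uniform measure on the unit sphere of $\R^{d+2}$ projects to the uniform measure on the unit ball of $\R^d$. Hence $e^{t\Delta}g(x)$ is the expected mean value of $g$ over $B(x,\sqrt{2t}\,\chi)$. The claim follows since the expectation of $\chi^{-\beta}$ is $2^{-\beta/2}\Gamma(\frac{d+2-\beta}2)/\Gamma(\frac{d+2}2)\le C(\beta)d^{-\beta/2}$.
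\end{proof}

\section{Capacities with respect to potentials}\label{s.dual}

It is convenient to define capacities for functions first. All comparisons then become statements that hold almost everywhere, and the topology enters only through the passage to general sets.

\begin{definition}\label{d.cap}
Let $1\le q\le\infty$. For a measurable $u\colon X\to[0,\infty]$ we set
\begin{align*}
B_{\beta,p}[u]&=\inf\bigl\{\lVert f\rVert_p^p: f\ge0\text{ and }G_\beta f\ge u\bigr\}\,,\\
\Cp^\beta_{p,q}[u]&=\inf\bigl\{\lVert f\rVert_{L^p(X;l^q)}^p: f=(f_n)_{n\ge0}\ge0\text{ and }\Hop f\ge u\bigr\}\,.
\end{align*}
For $E\subset X$, the capacity $B_{\beta,p}(E)$ is the infimum of $B_{\beta,p}[\one_U]$ over all open sets $U\supset E$. The same convention applies to all the other capacities in this paper.
\end{definition}

Thus $B_{\beta,p}$ is the capacity of \cite{FK}, and for the heat semigroup of $\R^d$ it is the usual Bessel capacity of \cite{AH}. Taking suprema of admissible functions shows that
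\begin{equation}\label{e.subadd}
B_{\beta,p}\Bigl[\sup_iu_i\Bigr]\le\sum_iB_{\beta,p}[u_i]
\end{equation}
for countable families. The following dual characterization is a version of a standard argument.

\begin{lemma}\label{l.dual}
Let $0\le A<\infty$. Then $\Cp^\beta_{p,q}[u]\le A^p$ if and only if
\begin{equation}\label{e.dual}
\int_Xug\,d\mu\le A\bigl\lVert\Hdual g\bigr\rVert_{L^{p'}(X;l^{q'})}\qquad\text{for all }0\le g\in L^{p'}(X)\,.
\end{equation}
Likewise, $B_{\beta,p}[u]\le A^p$ if and only if $\int_Xug\,d\mu\le A\lVert G_\beta g\rVert_{p'}$ for all such $g$.
\end{lemma}

\begin{proof}
The necessity of \eqref{e.dual} follows from symmetry and H\"older's inequality. For the sufficiency, consider the convex set
\[
\mathcal K=\bigl\{\Hop f: f\ge0\text{ and }\lVert f\rVert_{L^p(X;l^q)}\le A\bigr\}\subset L^p(X)\,.
\]
It is weakly sequentially compact. Indeed, any sequence of admissible $f$ has a subsequence that converges weakly in each coordinate. The limit is admissible, since the mixed norm of finitely many coordinates is weakly lower semicontinuous. The potentials converge weakly, since the tails of the series in \eqref{e.H} are uniformly small in $L^p(X)$.

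Hence the set $\mathcal K'$ of all functions in $L^p(X)$ that lie below some element of $\mathcal K$ is convex and closed. Let $v\in L^p(X)$ with $0\le v\le u$. If $v\notin\mathcal K'$, the Hahn--Banach theorem gives $g\in L^{p'}(X)$ with
$\int_Xvg\,d\mu>\sup_{h\in\mathcal K'}\int_Xhg\,d\mu$.
Since the supremum is finite, $g\ge0$. By the duality of mixed norms the supremum then equals the right-hand side of \eqref{e.dual}, a contradiction. So $v\in\mathcal K'$.

Finally we take such functions $v_j$ increasing to $u$, and majorants $h_j\in\mathcal K$ of $v_j$. A weak limit of a subsequence of $(h_j)$ lies in $\mathcal K$ and majorizes $u$. The proof for $B_{\beta,p}$ is the same.
\end{proof}

\begin{theorem}\label{t.q}
For every symmetric Markov semigroup, every $1\le q\le\infty$ and every measurable $u\ge0$ we have $\Cp^\beta_{p,q}[u]\simeq B_{\beta,p}[u]$, with constants depending only on $\beta$ and $p$.
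\end{theorem}

\begin{proof}
Combine Lemma~\ref{l.dual} with Theorem~\ref{t.MW} for the exponents $p'$ and $q'$.
\end{proof}

\section{Variational capacity and path capacity}\label{s.path}

In this section we assume the gradient condition and compare $B_{\beta,p}$ with the two remaining capacities. We write
\[
m=2^{\beta p/2}\,,\qquad N=2\beta+4\,,\qquad k=Np\,.
\]
We also set $Y_n=Z_{t_n}$ and let $\mathcal F_n$ be the $\sigma$-algebra generated by $Y_0,\dots,Y_n$. A sequence $(a_n)_{n\ge0}$ of functions on the path space is \emph{adapted} if each $a_n$ is $\mathcal F_n$-measurable.

\begin{definition}
For a measurable $u\colon X\to[0,\infty]$ we set
\begin{align*}
\cp_{\beta,p}[u]&=\inf\Bigl\{\sum_{n=0}^\infty m^n\bigl(\lVert w_n\rVert_k^k+t_n^{k/2}\mathcal E_k(w_n)\bigr): w_n\ge0\text{ and }\sum_{n=0}^\infty w_n^N\ge u\Bigr\}\,,\\
\Pi_{\beta,p}[u]&=\inf\Bigl\{\sum_{n=0}^\infty m^n\,\EE a_n^p: (a_n)\ge0\text{ is adapted and }\sum_{n=0}^\infty a_n\ge u(Z_0)\ \ \PP\text{-a.e.}\Bigr\}\,.
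\end{align*}
\end{definition}

The next lemma says that the $N$th root of $P_tf$ varies slowly at the scale $\sqrt t$. Its proof uses the Bakry--\'Emery interpolation along the semigroup, see \cite{BGL}.

\begin{lemma}\label{l.root}
Let $0\le f\in L^p(X)$, $0<t\le1$ and $w=(P_tf)^{1/N}$. Then
\[
\lVert w\rVert_k^k+t^{k/2}\mathcal E_k(w)\le C(\beta,p,\kappa)\lVert f\rVert_p^p\,.
\]
\end{lemma}

\begin{proof}
Write $\varphi=P_tf$. Clearly $\lVert w\rVert_k^k=\lVert\varphi\rVert_p^p\le\lVert f\rVert_p^p$. To estimate the gradient, assume first that $f\in L^1(X)\cap L^\infty(X)$. Let $\theta=2/k$ and $\alpha=1+\theta(p-1)$, so that $1<\alpha<2$. For $\eta>0$ and $0<\sigma<t$ put $h_\sigma=P_{t-\sigma}f+\eta$. Then
\begin{equation}\label{e.interp}
P_t\bigl((f+\eta)^\alpha\bigr)-(\varphi+\eta)^\alpha=\alpha(\alpha-1)\int_0^tP_\sigma\bigl(h_\sigma^{\alpha-2}\lvert\nabla h_\sigma\rvert^2\bigr)\,d\sigma\,.
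\end{equation}
To see this, let $\Phi(z)=(z+\eta)^\alpha-\eta^\alpha-\alpha\eta^{\alpha-1}z$ and $0\le\zeta\in L^1(X)\cap L^\infty(X)$. With $v=P_{t-\sigma}f$, the chain and Leibniz rules give
\[
\frac d{d\sigma}\int_X\Phi(v)P_\sigma\zeta\,d\mu=\mathcal E\bigl(v,\Phi'(v)P_\sigma\zeta\bigr)-\mathcal E\bigl(\Phi(v),P_\sigma\zeta\bigr)=\int_X\Phi''(v)\lvert\nabla v\rvert^2P_\sigma\zeta\,d\mu\,.
\]
Integration over $\sigma$ yields \eqref{e.interp}, because $P_t1=1$.

By \eqref{e.grad}, \eqref{e.holder} and Jensen's inequality,
\[
\lvert\nabla\varphi\rvert^2\le\kappa^2\bigl(P_\sigma\lvert\nabla h_\sigma\rvert\bigr)^2\le\kappa^2P_\sigma\bigl(h_\sigma^{\alpha-2}\lvert\nabla h_\sigma\rvert^2\bigr)(\varphi+\eta)^{2-\alpha}\,.
\]
We integrate over $\sigma$, use \eqref{e.interp} and let $\eta\to0$. Since $f^\alpha=f^{1-\theta}(f^p)^\theta$, another application of \eqref{e.holder} gives
\[
t\lvert\nabla\varphi\rvert^2\le C\varphi^{2-\alpha}P_t(f^\alpha)\le C\varphi^{2-\theta p}\bigl(P_t(f^p)\bigr)^\theta\,.
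\]
Equivalently, $t^{k/2}\lvert\nabla\varphi\rvert^k\le C\varphi^{k-p}P_t(f^p)$. For $\delta>0$ the chain rule shows that $(w-\delta)_+\in\mathcal D$ and $\lvert\nabla(w-\delta)_+\rvert^k\le\varphi^{p-k}\lvert\nabla\varphi\rvert^k\one_{\{\varphi>0\}}$. Hence
\begin{equation}\label{e.trunc}
t^{k/2}\int_X\lvert\nabla(w-\delta)_+\rvert^k\,d\mu\le C\lVert f\rVert_p^p\,.
\end{equation}

For general $f$ we choose $0\le f_j\in L^1(X)\cap L^\infty(X)$ increasing to $f$. The functions $((P_tf_j)^{1/N}-\delta)_+$ and their gradients vanish outside the set $\{w>\delta\}$, which has finite measure. By \eqref{e.trunc} they are therefore bounded in $\mathcal D$, and they converge to $(w-\delta)_+$ in $L^2(X)$. Suitable convex combinations converge in $\mathcal D$, and Fatou's lemma gives \eqref{e.trunc} for $f$.
\end{proof}

\begin{theorem}\label{t.path}
Assume the gradient condition. For every measurable $u\ge0$,
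\[
B_{\beta,p}[u]\simeq\cp_{\beta,p}[u]\simeq\Pi_{\beta,p}[u]\,,
\]
with constants depending only on $\beta$, $p$ and $\kappa$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t.q} it suffices to show that
\begin{equation}\label{e.chain}
\Cp^\beta_{p,p}[u]\le\Pi_{\beta,p}[u]\le C\cp_{\beta,p}[u]\le C\Cp^\beta_{p,p}[u]\,.
\end{equation}
The last inequality follows from Lemma~\ref{l.root}: if $\Hop f\ge u$, we take $w_n=(t_n^{\beta/2}P_{t_n}f_n)^{1/N}$ and note that $m^nt_n^{\beta p/2}=1$.

For the first inequality, let $(a_n)$ be admissible for $\Pi_{\beta,p}[u]$. Each $a_n$ depends only on the path from the time $t_n$ onwards, say $a_n=F_n(Z_{t_n},Z_{t_{n-1}},\dots,Z_{t_0})$. Let
\[
b_n(x)=\EE_xF_n(Z_0,Z_{t_{n-1}-t_n},\dots,Z_{t_0-t_n})\,.
\]
The Markov property gives $\EE_xa_n=P_{t_n}b_n(x)$, and so $\sum_nP_{t_n}b_n\ge u$. By Jensen's inequality and stationarity, $\lVert b_n\rVert_p^p\le\EE a_n^p$. Thus $f_n=t_n^{-\beta/2}b_n$ is admissible for $\Cp^\beta_{p,p}[u]$, and $\sum_n\lVert f_n\rVert_p^p\le\sum_nm^n\EE a_n^p$.

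It remains to prove the middle inequality. Let $(w_n)$ be admissible for $\cp_{\beta,p}[u]$, and write $c_n^p=\lVert w_n\rVert_k^k+t_n^{k/2}\mathcal E_k(w_n)$. We may assume that all $c_n$ are finite. Define
\[
D_{n,n}=w_n(Y_n)\,,\qquad D_{n,j}=\lvert w_n(Y_j)-w_n(Y_{j-1})\rvert\quad\text{for }j>n\,.
\]
Then $D_{n,j}$ is $\mathcal F_j$-measurable. Since $t_{j-1}-t_j=t_j$, stationarity and \eqref{e.LZ} give
\begin{equation}\label{e.D}
\lVert D_{n,j}^N\rVert_{L^p(\PP)}\le C2^{-(j-n)N/2}c_n\,,\qquad j\ge n\,.
\end{equation}
By \eqref{e.LZ} the sum $\sum_j\EE\lvert w_n(Y_j)-w_n(Z_0)\rvert^k$ is finite, so $w_n(Y_j)\to w_n(Z_0)$ almost everywhere. Hence $w_n(Z_0)\le\sum_{j\ge n}D_{n,j}$, and by H\"older's inequality
\[
w_n(Z_0)^N\le C_1\sum_{j\ge n}2^{(j-n)N/4}D_{n,j}^N
\]
with $C_1=C(N)$. The sequence $a_j=C_1\sum_{n\le j}2^{(j-n)N/4}D_{n,j}^N$ is therefore admissible for $\Pi_{\beta,p}[u]$. Since $m^{1/p}=2^{\beta/2}$ and $N/4-\beta/2=1$, inequality \eqref{e.D} implies that
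\[
m^{j/p}\lVert a_j\rVert_{L^p(\PP)}\le C\sum_{n\le j}2^{-(j-n)}m^{n/p}c_n\,.
\]
Young's convolution inequality gives $\sum_jm^j\EE a_j^p\le C\sum_nm^nc_n^p$, and \eqref{e.chain} follows.
\end{proof}

\section{Comparison of capacities}\label{s.compare}

In the path capacity the smoothness enters only through the number $m$, and admissible sequences can be truncated. We now draw the consequences.

\begin{theorem}\label{t.compare}
Assume the gradient condition. If $\gamma>0$ and $1<s<\infty$ satisfy \eqref{e.order}, then $B_{\gamma,s}(E)\le C(\beta,\gamma,p,s,\kappa)B_{\beta,p}(E)$ for every $E\subset X$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t.path} it suffices to show that $\Pi_{\gamma,s}[\one_U]\le C\Pi_{\beta,p}[\one_U]$ for open sets $U$. Let $(a_n)$ be admissible for $\one_U$.

If $s\ge p$ and $\gamma s\le\beta p$, then $b_n=\min\{a_n,1\}$ is admissible and $2^{n\gamma s/2}b_n^s\le2^{n\beta p/2}a_n^p$.

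If $s<p$ and $\gamma s<\beta p$, let $\theta=(\beta p-\gamma s)/(2(p-s))$ and $\eta_n=\frac12(1-2^{-\theta})2^{-\theta n}$. Then $\sum_n\eta_n=\frac12$, so $b_n=2a_n\one_{\{a_n>\eta_n\}}$ is admissible. Moreover,
\[
2^{n\gamma s/2}b_n^s\le2^s2^{n\gamma s/2}\eta_n^{s-p}a_n^p=C2^{n\beta p/2}a_n^p\,.
\]
In both cases the claim follows by integrating and summing over $n$.
\end{proof}

Next we prove the capacitary strong type inequality, by applying Maz'ya's truncation argument to partial sums. For the Euclidean case see \cite[Section~7.1]{AH}. A function is \emph{quasicontinuous} if there are open sets $O$ with $B_{\beta,p}(O)$ arbitrarily small such that its restriction to $X\setminus O$ is continuous.

\begin{theorem}\label{t.strong}
Assume the gradient condition. For every measurable $u\ge0$,
\begin{equation}\label{e.strong}
B_{\beta,p}[u]\simeq\int_0^\infty B_{\beta,p}[\one_{\{u>\lambda\}}]\,\lambda^{p-1}\,d\lambda\,.
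\end{equation}
In particular, if $f\in L^p(X)$ and $v$ is a quasicontinuous representative of $G_\beta f$, then
\[
\int_0^\infty B_{\beta,p}(\{\lvert v\rvert>\lambda\})\,\lambda^{p-1}\,d\lambda\le C(\beta,p,\kappa)\lVert f\rVert_p^p\,.
\]
\end{theorem}

\begin{proof}
Let $u_i=\one_{\{u>2^i\}}$ for $i\in\Z$. The integral in \eqref{e.strong} is comparable to $\sum_i2^{ip}B_{\beta,p}[u_i]$. Since $u\le\sup_i2^{i+1}u_i$, one inequality follows from \eqref{e.subadd}.

For the other, let $(a_n)$ be admissible for $\Pi_{\beta,p}[u]$ and put $A_n=\sum_{j<n}a_j$. Define
\[
\Theta_i(z)=\min\{(z-2^{i-1})_+,2^{i-1}\}\,,\qquad a_{n,i}=\Theta_i(A_{n+1})-\Theta_i(A_n)\,.
\]
For each $i$, the sequence $(2^{1-i}a_{n,i})_{n\ge0}$ is admissible for $u_i$. Since $\sum_i\Theta_i(z)=z$ for $z\ge0$, we have $\sum_ia_{n,i}=a_n$ and thus $\sum_ia_{n,i}^p\le a_n^p$. Therefore
$\sum_i2^{(i-1)p}\Pi_{\beta,p}[u_i]\le\Pi_{\beta,p}[u]$,
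and \eqref{e.strong} follows from Theorem~\ref{t.path}.

If $O$ is as in the definition of quasicontinuity, then $\{\lvert v\rvert>\lambda\}\cup O$ is open. Hence $B_{\beta,p}(\{\lvert v\rvert>\lambda\})\le B_{\beta,p}[\one_{\{\lvert v\rvert>\lambda\}}]$ by \eqref{e.subadd}. As $B_{\beta,p}[\lvert v\rvert]\le\lVert f\rVert_p^p$, the last claim follows.
\end{proof}

For large $\beta$, a bi-Lipschitz map need not preserve the space of Bessel potentials. Nevertheless, it preserves the capacity.

\begin{corollary}
Let $F\colon X\to X'$ be a bi-Lipschitz bijection between $\RCD$ spaces, and assume that the image of $\mu$ is comparable to the measure of $X'$. Then $B_{\beta,p}(F(E))\simeq B_{\beta,p}(E)$ for all $E\subset X$.
\end{corollary}

\begin{proof}
Composition with $F$ changes integrals and minimal weak upper gradients by bounded factors. Hence the claim holds for $\cp_{\beta,p}$, and Theorem~\ref{t.path} applies.
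\end{proof}

The following example shows that Theorem~\ref{t.compare}, unlike Theorem~\ref{t.q}, requires some assumption on the semigroup. We do not know the weakest such assumption.

\begin{example}\label{ex.three}
Let $0<\delta<1$. Equip $X=\{0,1,2\}$ with the masses $\delta^2$, $\delta$, $\delta^{-2}$ and the form
$\mathcal E(u,u)=\delta(u(0)-u(1))^2+(u(0)-u(2))^2$.
Let $g=\delta^{-2}\one_{\{0\}}$, $v=G_2g$ and $w=G_4g=G_2v$. Solving $(I-L)v=g$ gives
\[
v(0)=\bigl(\delta^2+\delta/2+(1+\delta^2)^{-1}\bigr)^{-1}\simeq1\,,\qquad v(1)=v(0)/2\,,\qquad v(2)\le\delta^2\,.
\]
Moreover $w\le\max v$, $w(1)\ge v(1)/2$ and $w(2)\le\delta^2$. By Lemma~\ref{l.dual},
\[
B_{4,2}(\{0\})=\lVert w\rVert_2^{-2}\simeq\delta^{-1}\,,\qquad B_{2,3}(\{0\})=\lVert v\rVert_{3/2}^{-3}\simeq\delta^{-2}\,.
\]
So the ratio $B_{2,3}/B_{4,2}$ is unbounded as $\delta\to0$, although $2\cdot3<4\cdot2$. A disjoint union of such spaces gives a single counterexample.
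\end{example}

\section{Capacities in Wiener space}\label{s.wiener}

From now on $X$ is an infinite dimensional abstract Wiener space. To see that condition \eqref{e.order} is sharp, we transfer examples from $\R^d$. We write $C_{\beta,p}$ for the Euclidean Bessel capacity.

Let $\pi\colon X\to\R^d$ be given by $d$ continuous linear functionals that are orthonormal in $L^2(X)$. Then $X$ splits as $\R^d\times X'$, where $X'=\ker\pi$, and $\mu=\mu_d\otimes\mu'$, where $\mu_d$ is the standard Gaussian measure. On functions of the form $f\circ\pi$, the semigroup acts as the Ornstein--Uhlenbeck semigroup of $\R^d$.

\begin{lemma}\label{l.cyl}
For all compact sets $K\subset[0,1]^d$ we have $B_{\beta,p}(\pi^{-1}K)\simeq C_{\beta,p}(K)$, with constants depending only on $\beta$, $p$ and $d$.
\end{lemma}

\begin{proof}
Let $0\le g\in L^{p'}(\R^d)$ vanish outside $[-1,2]^d$, and let $0<t\le1$. By \eqref{e.mehler}, $P_tg(x)=v(e^{-t}x)$, where $v=e^{\sigma\Delta}g$ and $\sigma=(1-e^{-2t})/2\in[t/4,t]$. For a suitable $R=R(d)$ we have $\int_{B(0,R)}v\,dx\ge\frac12\int g\,dx$, and $v(x)\le Ce^{-\lvert x\rvert}\int g\,dx$ for $\lvert x\rvert\ge R$. Thus the $L^{p'}$-norms of $v$ over $B(0,R)$ and over $\R^d$ are comparable, and so
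\[
\lVert P_tg\rVert_{L^{p'}(\mu_d)}\simeq\lVert e^{\sigma\Delta}g\rVert_{L^{p'}(\R^d)}\,.
\]
The right-hand side decreases with $\sigma$. Hence the $L^{p'}(l^{p'})$-norms of $\Hdual g$ for the two semigroups are comparable. By Lemma~\ref{l.dual} and Theorem~\ref{t.q}, the Gaussian capacity in $\R^d$ of an open set $V\subset[-1,2]^d$ is comparable to $C_{\beta,p}(V)$. Composing admissible functions with $\pi$, we get $B_{\beta,p}(\pi^{-1}K)\le CC_{\beta,p}(K)$.

Conversely, let $U\supset\pi^{-1}K$ be open, and take a compact set $F\subset X'$ with $\mu'(F)\ge\frac12$. Then $U\supset V\times F$ for some open $V$ with $K\subset V\subset[-1,2]^d$. Lemma~\ref{l.dual} gives, for $0\le g\in L^{p'}(\mu_d)$,
\[
\frac12\int_Vg\,d\mu_d\le\int_Ug\circ\pi\,d\mu\le B_{\beta,p}(U)^{1/p}\lVert G_\beta g\rVert_{L^{p'}(\mu_d)}\,.
\]
By the same lemma, the Gaussian capacity of $V$ is at most $2^pB_{\beta,p}(U)$, and the claim follows.
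\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The first part is contained in Theorems~\ref{t.q}, \ref{t.path} and~\ref{t.compare}. Assume that \eqref{e.order} fails, and fix $d>\gamma s\ge\beta p$. Let $K\subset[0,1]^d$ be the symmetric Cantor set whose $j$th generation consists of $2^{jd}$ cubes of side length $\ell_j$, where
\[
2^{jd}\ell_j^{\,d-\beta p}=(1+j/j_0)^{p-1}
\]
and $j_0$ is so large that $2\ell_{j+1}<\ell_j$ for all $j\ge0$. By \cite[Theorem~5.3.2]{AH}, $C_{\gamma,s}(K)>0$ if and only if $\sum_j(2^{jd}\ell_j^{\,d-\gamma s})^{1-s'}<\infty$, and similarly for $(\beta,p)$. The series for $(\beta,p)$ diverges. The series for $(\gamma,s)$ converges geometrically if $\gamma s>\beta p$, and it converges like $\sum_jj^{-(p-1)/(s-1)}$ if $\gamma s=\beta p$ and $s<p$. By Lemma~\ref{l.cyl} and Theorem~\ref{t.q}, the set $E=\pi^{-1}K$ has the required properties.
\end{proof}

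\section{Hitting probabilities}\label{s.hit}

In this last section we prove Theorem~\ref{t.hit}. For $p\ge2$ we construct a branching process whose hitting probability is a constant multiple of the path capacity. For $p<2$ we test an arbitrary random set against fractal percolation.

Assume first that $p\ge2$. Let $m=2^{\beta p/2}$ and $\rho=(1-m^{1-p'})^{1-p}$, and define for $0\le z\le1$
\begin{equation}\label{e.psi}
\psi(z)=\min_{0\le a\le1}\bigl(\rho a^p+mz(1-a)^p\bigr)=\bigl((mz)^{1-p'}+1-m^{1-p'}\bigr)^{1-p}\,.
\end{equation}
The minimum is attained at $a=(\psi(z)/\rho)^{p'-1}$.

\begin{lemma}\label{l.offspring}
There is an integer valued random variable $\xi\ge1$ with mean $m$ such that $1-\mathbf E(1-z)^\xi=\psi(z)$ for $0\le z\le1$.
\end{lemma}

\begin{proof}
Since $1<p'\le2$, the function $F(x)=((1-x)^{p'}-1+p'x)/(p'-1)$ is the generating function of a probability distribution on $\{2,3,\dots\}$ with finite mean. Let $(\xi_t)$ be the continuous time branching process with this offspring law, branching rate $p'-1$ and $\xi_0=1$. By the backward equation \cite[Chapter~III]{AN}, the function $\zeta(t)=1-\mathbf E(1-z)^{\xi_t}$ satisfies $\zeta'=\zeta-\zeta^{p'}$ and $\zeta(0)=z$. Hence $\zeta(t)^{1-p'}=1+(z^{1-p'}-1)e^{(1-p')t}$, and we take $\xi=\xi_{\log m}$. Its mean is $\psi'(0)=m$.
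\end{proof}

We start with one particle, distributed according to $\mu$. A particle of generation $n$ at $x\in X$ has a number of children distributed as $\xi$, and these are placed according to the kernel $P_{t_{n+1}}(x,\cdot)$. All choices are independent. Let $\Lambda_n$ be the set of positions in generation $n$.

By reversibility, $(Y_n)_{n\ge0}$ is a Markov chain with initial law $\mu$ and the same transition kernels $P_{t_{n+1}}$. By \eqref{e.mehler}, the increment $Z_t-Z_0$ is distributed as $\sqrt{2(1-e^{-t})}\,Z_0$. Fernique's theorem therefore gives
\begin{equation}\label{e.fernique}
\EE\lVert Z_t-Z_0\rVert^r\le C_rt^{r/2}\qquad\text{for every }1\le r<\infty\,.
\end{equation}
It follows that $\sum_nm^{n+1}\PP(\lVert Y_{n+1}-Y_n\rVert>2^{-n/4})<\infty$. Thus almost surely, for all large $n$, every particle of generation $n$ is within distance $2^{-n/4}$ of all its children. So $\Lambda_n$ converges in the Hausdorff metric to a random compact set $\Lambda$.

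\begin{theorem}\label{t.exact}
For every open set $U\subset X$ we have $\mathbf P(\Lambda\cap U\ne\emptyset)=\rho\,\Pi_{\beta,p}[\one_U]$.
\end{theorem}

\begin{proof}
Suppose that the functions $h_n\colon X\to[0,1]$ satisfy
\begin{equation}\label{e.rec}
h_n=\psi(P_{t_{n+1}}h_{n+1})
\end{equation}
for $n<M$. Let $(a_n)\ge0$ be adapted and such that $r_n=1-\sum_{j<n}a_j\ge0$ for all $n$. By \eqref{e.psi},
\[
r_n^ph_n(Y_n)\le\rho a_n^p+m\,r_{n+1}^p\,\EE\bigl(h_{n+1}(Y_{n+1})\mid\mathcal F_n\bigr)\,.
\]
Since $r_{n+1}$ is $\mathcal F_n$-measurable, iteration gives
\begin{equation}\label{e.dp}
\int_Xh_0\,d\mu\le\rho\sum_{n<M}m^n\EE a_n^p+m^M\,\EE\bigl(r_M^ph_M(Y_M)\bigr)\,.
\end{equation}
Equality holds if $a_n=r_n(h_n(Y_n)/\rho)^{p'-1}$ for all $n$.

First let $h_n(x)$ be the probability that the limit set of the descendants of a particle of generation $n$ at $x$ meets $U$; this is defined for almost every $x$. Then \eqref{e.rec} holds for all $n$ by Lemma~\ref{l.offspring}. With the choice of $(a_n)$ that gives equality in \eqref{e.dp}, we obtain
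\[
\rho\sum_{n=0}^\infty m^n\EE a_n^p\le\mathbf P(\Lambda\cap U\ne\emptyset)\,.
\]
Following only the first child in each generation shows that $h_n\ge P_{t_n}\one_U$. By martingale convergence, $P_{t_n}\one_U(Y_n)=\EE(\one_U(Z_0)\mid\mathcal F_n)$ tends to $\one_U(Z_0)$ almost surely. On the event $Z_0\in U$ we thus have $h_n(Y_n)\to1$, and hence $r_n\to0$. So $(a_n)$ is admissible, and $\rho\Pi_{\beta,p}[\one_U]\le\mathbf P(\Lambda\cap U\ne\emptyset)$.

Conversely, let $(a_n)$ be admissible for $\one_U$ with $\sum_nm^n\EE a_n^p<\infty$. Truncating the partial sums at $1$, we may assume that $r_n\ge0$. Let $V$ be the set of points whose distance from $X\setminus U$ exceeds a given $\delta>0$. We take $h_M=\one_V$ and define $h_n$ for $n<M$ by \eqref{e.rec}. Then the left-hand side of \eqref{e.dp} equals $\mathbf P(\Lambda_M\cap V\ne\emptyset)$. If $Z_0\in U$, then $r_M\le\sum_{n\ge M}a_n$. Hence the last term of \eqref{e.dp} is at most
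\[
m^M\Bigl(\sum_{n\ge M}\lVert a_n\rVert_{L^p(\PP)}\Bigr)^p+m^M\,\PP(\lVert Y_M-Z_0\rVert>\delta)\,.
\]
The first term here is bounded by $C\sup_{n\ge M}m^n\EE a_n^p$, so it tends to zero as $M\to\infty$. The second tends to zero by \eqref{e.fernique}. If $\Lambda$ meets the open set $V$, then so does $\Lambda_M$ for all large $M$. Fatou's lemma now gives $\mathbf P(\Lambda\cap V\ne\emptyset)\le\rho\sum_nm^n\EE a_n^p$, and we conclude by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hit}]
Let $p\ge2$, and write $T(E)=\mathbf P(\Lambda\cap E\ne\emptyset)$. By Theorems~\ref{t.exact} and~\ref{t.path}, inequality \eqref{e.hit} holds for open sets with $C=C(\beta,p)$. On compact sets, $T$ is increasing, strongly subadditive and continuous from the right. Since the law of $\Lambda$ is tight, $T(U)$ is the supremum of $T(K)$ over compact $K\subset U$ whenever $U$ is open. By Choquet's capacitability theorem \cite[Chapter~III]{DM}, every Borel set $E$ satisfies
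\[
\sup\{T(K):K\subset E\text{ compact}\}=\inf\{T(U):U\supset E\text{ open}\}\,.
\]
Hence the event $\Lambda\cap E\ne\emptyset$ is measurable in the completed probability space, its probability is this common value, and \eqref{e.hit} follows.

Now let $1<p<\infty$, and let $\Lambda$ be any random compact set that satisfies \eqref{e.hit}. We show that $p\ge2$. Fix $d>\beta p$ and put $\lambda=2^{-\beta p}$. Let $L_j$ be the number of closed dyadic cubes of side length $2^{-j}$ in $[0,1]^d$ that meet $\pi(\Lambda)$. Such a cube has Euclidean capacity at most $C2^{-j(d-\beta p)}$, see \cite[Proposition~5.1.2]{AH}. By \eqref{e.hit} and Lemma~\ref{l.cyl},
\begin{equation}\label{e.count}
\mathbf EL_j\le C\lambda^{-j}\,.
\end{equation}
Independently of $\Lambda$ and of each other, retain the proper dyadic subcubes of $[0,1]^d$ with probability $\lambda$. A cube \emph{survives} if it and all its ancestors other than $[0,1]^d$ are retained. Let $K_M$ be the union of the surviving closed cubes of generation $M$. We estimate $\mathbf EC_{\beta,p}(K_M)$ in two ways.

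The cubes that meet $\pi(\Lambda)$ form a tree. By Lyons' theorem \cite{Lyons}, the probability that a cube of generation $M$ in this tree survives is at most twice the effective conductance between the root and generation $M$, when each edge leading to generation $j$ has conductance $\lambda^j/(1-\lambda)$. We bound the conductance by the energy of the function that equals $j/M$ in generation $j$. With \eqref{e.hit}, Lemma~\ref{l.cyl} and \eqref{e.count}, this gives
\begin{equation}\label{e.upper}
\mathbf EC_{\beta,p}(K_M)\le C\,\mathbf P(\pi(\Lambda)\cap K_M\ne\emptyset)\le\frac C{M^2}\sum_{j=1}^M\lambda^j\,\mathbf EL_j\le\frac CM\,.
\end{equation}

For a lower bound we use the heat semigroup and Lebesgue measure of $\R^d$. Let $g=\lambda^{-M}\one_{K_M}$, so that $\mathbf E\int g\,dx=1$. Let $g_j$ be the function obtained by averaging $g$ over the dyadic cubes of generation $j$. For $t\simeq4^{-j}$ we have $e^{t\Delta}g\le Ce^{2t\Delta}g_j$, and so Theorem~\ref{t.MW} implies that
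\[
\lVert G_\beta g\rVert_{p'}^{p'}\le C\sum_{j=0}^\infty2^{-j\beta p'}\lVert g_j\rVert_{p'}^{p'}\,.
\]
Let $j\le M$. On a surviving cube of generation $j$ we have $g_j=\lambda^{-j}W$, where $W$ is the number of its surviving descendants in generation $M$, divided by the mean $(2^d\lambda)^{M-j}$. Elsewhere $g_j=0$. The surviving cubes form a supercritical Galton--Watson process with bounded offspring, so each moment of $W$ is bounded independently of $M$ and $j$. Therefore
$\mathbf E\lVert g_j\rVert_{p'}^{p'}\le C\lambda^{j(1-p')}=C2^{j\beta p'}$.
For $j>M$ we have $g_j=g_M$. Altogether $\mathbf E\lVert G_\beta g\rVert_{p'}^{p'}\le CM$. By Lemma~\ref{l.dual} and H\"older's inequality,
\[
1=\mathbf E\int_{\R^d} g\,dx\le\mathbf E\bigl(C_{\beta,p}(K_M)^{1/p}\lVert G_\beta g\rVert_{p'}\bigr)\le C\bigl(\mathbf EC_{\beta,p}(K_M)\bigr)^{1/p}M^{1/p'}\,.
\]
Combined with \eqref{e.upper}, this yields $M^{1-p}\le CM^{-1}$ for every $M\ge1$. Hence $p\ge2$.
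\end{proof}

\end{document}
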